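\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{A short proof of the adiabatic theorem for the Landau
  Hamiltonian with a time-dependent Aharonov-Bohm flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Asch, Hradeck\'y and \v{S}\v{t}ov\'{\i}\v{c}ek constructed a
  propagator and proved an adiabatic theorem for a charged particle in
  a constant magnetic field with a slowly varying Aharonov-Bohm flux.
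  We give a short proof of their result. Its main step, the
  boundedness of the coupling between the levels, follows from
  Hilbert's inequality applied at each point of the configuration
  space. The resulting error bound grows only linearly with the flux.
  In an appendix we show that the propagator also solves the
  Schr\"odinger equation in the strong sense, which they left open.
\end{abstract}

\section{Introduction}

The slow insertion of magnetic flux through a hole in a
two-dimensional sample is the basis of the explanation of the Integer
Quantum Hall effect given by Laughlin \cite{Laughlin} and Halperin
\cite{Halperin}. If the hole is a point, the domain of the Hamiltonian
moves with the flux, and the standard theorems on propagators and on
the adiabatic limit do not apply directly. Both problems were treated
by Asch, Hradeck\'y and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{AHS}. The
purpose of this paper is to simplify their proof.

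We begin with the model. In a sector of fixed angular momentum and in
suitable units the Hamiltonian is
\[
H(s)=-\frac1r\,\partial_r r\partial_r
+\frac1{r^2}\left(s+\frac{Br^2}{2}\right)^{\!2}
\quad\text{in }\HH=L^2(\R_+,r\,\dd r),
\]
with the regular boundary condition at the origin. Here $B>0$ is the
field and $s\in\R$ measures the flux. This self-adjoint extension of
the operator on $C_0^\infty(]0,\infty[)$ is determined by its
eigenvalues and its orthonormal eigenbasis (see \cite{ESV}):
\begin{align}
  \lambda_n(s)&=B(s+|s|+2n+1),\qquad n=0,1,2,\ldots,\nonumber\\
  \varphi_n(s;r)&=\left(\frac B2\right)^{\!(|s|+1)/2}
  \left(\frac{2\,n!}{\Gamma(n+|s|+1)}\right)^{\!1/2}
  r^{|s|}L_n^{(|s|)}\!\left(\frac{Br^2}2\right)e^{-Br^2/4}.
  \label{eq:phi}
\end{align}
The Laguerre polynomial $L_n^{(s)}$ has degree $n$, its coefficients
are polynomials in $s$, and $L_n^{(s)}(0)=\binom{n+s}{n}$. The vector
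$\varphi_n(s)\in\HH$ is real and even in $s$. It is of class $C^1$ on
$[0,\infty[$, since differentiation in $s$, denoted by a dot, produces
at worst a factor $\ln r$. We write $P_n(s)$ for the projector onto
$\varphi_n(s)$ and put $e_n=\varphi_n(0)$. The levels are coupled by
\[
A(s)=i\sum_{k=0}^\infty\dot P_k(s)P_k(s),\qquad s\neq0,
\]
defined at first on finite combinations of the eigenvectors. As
$\langle\varphi_n,\dot\varphi_n\rangle=0$, it acts by
$A(s)\varphi_n(s)=i\dot\varphi_n(s)$.

Let the flux depend on the slow time through a function $\zeta$ with
\[
\zeta\in C^2(\R),\qquad \zeta'>0,\qquad \zeta(0)=0,
\]
and let $\tau>0$ be the adiabatic parameter. The solutions of
\begin{equation}
  \label{eq:Schr}
  i\partial_s\psi(s)=\tau H(\zeta(s))\psi(s)
\end{equation}
are to be compared with the adiabatic evolution, which is the strongly
continuous unitary family given by
\[
U_{AD}(s)e_n=\exp\!\left(-i\tau\int_0^s\lambda_n(\zeta(u))\,\dd u\right)
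\varphi_n(\zeta(s)).
\]

Equation (\ref{eq:Schr}) is interpreted in \cite{AHS} as follows. A
propagator is a family $U(s,s_0)=U(s)U(s_0)^{-1}$ where $U(s)$ is
unitary, strongly continuous, and $U(0)=\I$. Its quasi-energy operator
\cite{Howland} is the self-adjoint operator
\[
K=U(-i\partial_s)U^{-1}\quad\text{in }L^2(\R,\HH),
\]
where $U$ acts by multiplication and $-i\partial_s$ is defined on the
Sobolev space $W^{1,2}(\R,\HH)$. Consider also the symmetric operator
\[
S=-i\partial_s+\tau H(\zeta(s))\quad\text{in }L^2(\R,\HH),
\]
defined on the intersection of the natural domains of the two terms.
The propagator is \emph{weakly associated} to $\tau H(\zeta(s))$ if
$K=\overline S$.

\begin{thm}
  \label{thm:main}
  \emph{(i)} For $s\neq0$ the operator $A(s)$ extends to a bounded
  Hermitian operator, and $\|A(s)\|\leq\pi/2$.

  \emph{(ii)} Exactly one propagator $U_\tau$ is weakly associated to
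  $\tau H(\zeta(s))$. For each $\psi_0\in\HH$ the function
  $(U_\tau(s)\psi_0)(r)$ solves (\ref{eq:Schr}) as a distribution on
  $\R\times\,]0,\infty[$.

  \emph{(iii)} Put
  $q(s)=\zeta'(0)+\zeta'(s)+\big|\int_0^s|\zeta''(u)|\,\dd u\big|$.
  Then, for all $s\in\R$,
  \begin{equation}
    \label{eq:main}
    \|U_\tau(s)-U_{AD}(s)\|\leq\frac{\pi^2q(s)}{12B\tau}
    \left(1+\frac\pi2\,|\zeta(s)|\right).
  \end{equation}
\end{thm}

For $\zeta(s)=s$ the right hand side of (\ref{eq:main}) equals
$\pi^2(1+\pi|s|/2)/(6B\tau)$. The bounds obtained in \cite{AHS} are
$M(s)$ in (i) and, for this $\zeta$,
$\pi M(s)e^{|s|M(s)}/(3B\tau)$ in (iii), where
\[
M(s)=\frac\pi2+12|s|+\frac12|s|(1+|s|)^{(3+|s|)/2}\geq\frac\pi2\,.
\]
For general $\zeta$ the bound stated there is a locally bounded
function of $s$ divided by $B\tau$. Thus Theorem~\ref{thm:main}
contains Lemma~6 and Propositions~7, 8, 11 and~12 of \cite{AHS}.

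Most of the work in \cite{AHS} goes into (i). The matrix of $A(s)$ is
computed, compared with its Stirling approximation, and the latter is
estimated by discretizing two families of integral operators. The
later papers \cite{AS,KS} rely on that argument. We observe that the
values of the matrix entries are not needed for (i). Up to an additive
constant, $\dot H(s)$ is the multiplication by $2s/r^2$, a function of
one sign. Consequently the matrix of $A(s)$, $s>0$, is the entrywise
product of $i/(2(n-m))$ with a Gram matrix, whose diagonal entries
equal $1$ by the Hellmann-Feynman formula. Hilbert's inequality then
gives (i) at once. For (ii) it suffices to exhibit a core of $K$, in
place of the general theory in the appendix of \cite{AHS}. For (iii)
we use that the entries of the Gram matrix decrease with $s$, in place
of the estimates on a commutator equation and on the derivative of its
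solution.

From \cite{AHS} we keep the ansatz $U_\tau=U_{AD}C$, which follows Born
and Fock \cite{BornFock}, and the plan of estimating the integral of
the generator of $C$. Formula (\ref{eq:prod}) below is equivalent to
\cite[Lemma~4]{AHS} and is proved here differently. The principle that
entrywise multiplication by a Gram matrix of unit vectors does not
increase the norm is due to Schur \cite{Schur}. The final integration
by parts is standard in adiabatic theory; see \cite[Lemma~1]{BFGY} for
a general version.

Section~\ref{sec:aux} recalls two classical inequalities with their
proofs. Parts (i), (ii) and (iii) are proved in
Sections~\ref{sec:bounded}, \ref{sec:prop} and \ref{sec:adiab}. The
Appendix is not needed for Theorem~\ref{thm:main}. It shows that
$U_\tau$ maps the domains of the Hamiltonians onto one another, a
question raised in \cite{AHS} and again in \cite[Section~2.1]{AS}.

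\section{Two auxiliary inequalities}
\label{sec:aux}

The first is Hilbert's inequality, with Schur's constant and
Toeplitz's proof.

\begin{lem}
  \label{lem:Hilbert}
  For every finite sequence of complex numbers $z_n$,
  \[
  \bigg|\sum_{m\neq n}\frac{\overline{z_m}\,z_n}{n-m}\bigg|
  \leq\pi\sum_n|z_n|^2.
  \]
\end{lem}

\begin{proof}
  The sum on the left equals
  $\frac1{2\pi i}\int_0^{2\pi}(\pi-\theta)
  \big|\sum_nz_ne^{in\theta}\big|^2\dd\theta$. Use
  $|\pi-\theta|\leq\pi$ and the Parseval identity.
\end{proof}

\begin{lem}
  \label{lem:osc}
  If $a\in C^1([0,s])$ is nonnegative and $\omega\neq0$ is real then
  \[
  \bigg|\int_0^se^{i\omega u}a(u)\,\dd u\bigg|
  \leq\frac1{|\omega|}\left(2a(0)+\int_0^s(a'+|a'|)\,\dd u\right).
  \]
\end{lem}

\begin{proof}
  Integration by parts gives the bound
  $|\omega|^{-1}\big(a(0)+a(s)+\int_0^s|a'|\big)$, and
  $a(s)=a(0)+\int_0^sa'$.
\end{proof}

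\section{Boundedness of the operator $A(s)$}
\label{sec:bounded}

For $s>0$ we introduce the real symmetric Gram matrix
\[
G_{mn}(s)=\frac{2s}{B}\int_0^\infty
\varphi_m(s;r)\varphi_n(s;r)\,\frac{\dd r}{r}\,.
\]

\begin{lem}
  \label{lem:HF}
  For $s>0$ one has $G_{nn}(s)=1$ and
  \begin{equation}
    \label{eq:HF}
    \langle\varphi_m(s),\dot\varphi_n(s)\rangle
    =\frac{G_{mn}(s)}{2(n-m)}\quad\text{for }m\neq n.
  \end{equation}
\end{lem}

\begin{proof}
  Let $t>0$, $f=\varphi_m(s)$ and $g=\varphi_n(t)$. The boundary term
  $r(f'g-fg')$ is $O(r^{s+t})$ at the origin and vanishes at infinity.
  So Green's formula and the two eigenvalue equations give
  \[
  2B(n-m+t-s)\langle f,g\rangle
  =(t-s)\int_0^\infty\left(\frac{t+s}{r^2}+B\right)fg\,r\,\dd r.
  \]
  Dividing by $B(t-s)$ and letting $t\to s$ we obtain
  \[
  2(n-m)\langle\varphi_m(s),\dot\varphi_n(s)\rangle+2\delta_{mn}
  =G_{mn}(s)+\delta_{mn}.\qedhere
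  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  Since $A(-s)=-A(s)$ we may take $s>0$. By (\ref{eq:HF}), $A(s)$ is
  symmetric, and for a finite sum $\psi=\sum x_n\varphi_n(s)$,
  \[
  \langle\psi,A(s)\psi\rangle=\frac{is}{B}\int_0^\infty\sum_{m\neq n}
  \frac{\overline{x_m\varphi_m(s;r)}\;x_n\varphi_n(s;r)}{n-m}\,
  \frac{\dd r}r\,.
  \]
  Apply Lemma~\ref{lem:Hilbert} for each $r$, with
  $z_n=x_n\varphi_n(s;r)$. This yields
  \[
  |\langle\psi,A(s)\psi\rangle|\leq\frac\pi2\sum_n|x_n|^2G_{nn}(s)
  =\frac\pi2\,\|\psi\|^2.\qedhere
  \]
\end{proof}

For part (iii) we shall also need to know how $G_{mn}$ depends on $s$.

\begin{lem}
  \label{lem:prod}
  For $m<n$ and $s>0$,
  \begin{equation}
    \label{eq:prod}
    G_{mn}(s)=\prod_{k=m+1}^n\left(1+\frac sk\right)^{\!-1/2}.
  \end{equation}
  In particular, $G_{mn}$ extends to a smooth, positive and decreasing
  function on $[0,\infty[$ with $G_{mn}(0)=1$.
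\end{lem}

\begin{proof}
  Let $b_n=\lim_{r\to0}r^{-s}\varphi_n(s;r)>0$. By (\ref{eq:phi}),
  $b_k^2/b_{k-1}^2=1+s/k$. The function
  $r^{-2}\big(\varphi_m-(b_m/b_n)\varphi_n\big)$ is $r^se^{-Br^2/4}$
  times a polynomial in $r^2$ of degree less than $n$. Hence it is a
  combination of $\varphi_0,\ldots,\varphi_{n-1}$ and is orthogonal to
  $\varphi_n$. This says that $G_{mn}=(b_m/b_n)G_{nn}=b_m/b_n$.
\end{proof}

\section{Construction of the propagator $U_\tau$}
\label{sec:prop}

Integrals and derivatives of operator functions are taken in the
strong sense. For $s\neq0$ define the Hermitian operator
\[
Q_\tau(s)=\zeta'(s)\,U_{AD}(s)^{-1}A(\zeta(s))\,U_{AD}(s).
\]
By part (i), $\|Q_\tau(s)\|\leq\pi\zeta'(s)/2$. Differentiating the
definition of $U_{AD}$ we find
\begin{equation}
  \label{eq:UAD}
  \big(-i\partial_s+\tau H(\zeta(s))\big)U_{AD}(s)e_n
  =-U_{AD}(s)Q_\tau(s)e_n.
\end{equation}
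Each $Q_\tau(s)e_n$ is continuous apart from a jump at $s=0$, and by
the norm bound the same holds for any vector in place of $e_n$.
Therefore the Dyson series provides a continuous unitary family $C(s)$
with $C(0)=\I$ and
\[
\partial_sC=iQ_\tau C,\qquad \partial_sC^{-1}=-iC^{-1}Q_\tau
\qquad(s\neq0).
\]
We set $U_\tau(s)=U_{AD}(s)C(s)$ and let $K$ be its quasi-energy
operator.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Let $\DD$ be the space of finite sums $f(s)=\sum\eta_n(s)e_n$ with
  $\eta_n\in C_0^\infty(\R)$. For $f\in\DD$ the function $U_{AD}f$
  lies in $\Dom S\cap\Dom K$, and by (\ref{eq:UAD}),
  \[
  SU_{AD}f=U_{AD}(-if'-Q_\tau f)
  =U_{AD}C(-i\partial_s)C^{-1}f=KU_{AD}f.
  \]
  Let $I$ be a bounded open interval. The elements of $\DD$ supported
  in $I$ are dense in $W_0^{1,2}(I,\HH)$. Multiplication by $C^{-1}$
  is an automorphism of this space, because $C$ and $C^{-1}$ have
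  bounded derivatives on $I$. As $I$ is arbitrary, $C^{-1}\DD$ is
  dense in $W^{1,2}(\R,\HH)$. In other words,
  $U_{AD}\DD=U_\tau C^{-1}\DD$ is a core of $K$. Hence
  $K\subset\overline S$. A self-adjoint operator has no proper
  symmetric extension, so $K=\overline S$.

  For any propagator $U$ one has
  $(e^{-itK}f)(s)=U(s,s-t)f(s-t)$. By strong continuity $K$ determines
  $U$, and uniqueness follows.

  Finally, any $g\in C_0^\infty(\R\times\,]0,\infty[)$ belongs to
  $\Dom S\subset\Dom K$. Thus $U_\tau^{-1}g$ is a compactly supported
  element of $W^{1,2}(\R,\HH)$, and
  \[
  \int_\R\langle(Sg)(s),U_\tau(s)\psi_0\rangle\,\dd s
  =\int_\R\langle-i\partial_s(U_\tau^{-1}g)(s),\psi_0\rangle\,\dd s=0.
  \]
  This is equation (\ref{eq:Schr}) evaluated on the arbitrary test
  function $r\overline g$.
\end{proof}

\section{Proof of the adiabatic estimate}
\label{sec:adiab}

Set $F(s)=\int_0^sQ_\tau(u)\,\dd u$.

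\begin{lem}
  \label{lem:F}
  For all $s\in\R$ one has $\|F(s)\|\leq\pi^2q(s)/(12B\tau)$.
\end{lem}

\begin{proof}
  In the basis $\{e_n\}$ the diagonal of $Q_\tau(u)$ vanishes, and for
  $m\neq n$ formula (\ref{eq:HF}) gives
  \begin{equation}
    \label{eq:Qmn}
    Q_\tau(u)_{mn}=\frac{i\sgn(u)}{2(n-m)}\,e^{2iB\tau(m-n)u}\,a(u),
    \qquad a(u)=\zeta'(u)\,G_{mn}(|\zeta(u)|).
  \end{equation}
  Let $s>0$; the case $s<0$ reduces to this one by the substitution
  $u\to-u$, which replaces $\zeta(u)$ by $-\zeta(-u)$. By
  Lemma~\ref{lem:prod} we have $a\geq0$, $a(0)=\zeta'(0)$ and
  $a'\leq\zeta''G_{mn}(\zeta)\leq\max\{\zeta'',0\}$ on $[0,s]$. Hence
  $a'+|a'|\leq\zeta''+|\zeta''|$, and Lemma~\ref{lem:osc} yields
  \[
  |F(s)_{mn}|\leq\frac{q(s)}{4B\tau(n-m)^2}\,.
  \]
  A matrix supported on one diagonal $n-m=k$ has norm equal to the
  supremum of the moduli of its entries. Summing over $k$ and using
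  $\sum_{k\neq0}k^{-2}=\pi^2/3$ we get the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
  We have $\|U_\tau(s)-U_{AD}(s)\|=\|C(s)-\I\|$, and integration by
  parts shows that
  \[
  C(s)-\I=i\int_0^s\dot F(u)C(u)\,\dd u
  =iF(s)C(s)+\int_0^sF(u)Q_\tau(u)C(u)\,\dd u.
  \]
  Since $q'(u)=\zeta''(u)+\sgn(u)|\zeta''(u)|$, we have
  $q(u)\leq q(s)$ for $u$ between $0$ and $s$. Now (\ref{eq:main})
  follows from Lemma~\ref{lem:F}, the unitarity of $C$ and the bound
  $\|Q_\tau(u)\|\leq\pi\zeta'(u)/2$.
\end{proof}

\section*{Appendix. The propagator in the strong sense}

Here we use Kato's existence theorem in the following form
(\cite{Kato}, see also \cite[Section~5.4]{Pazy}). Let $h(s)$, for $s$
in an interval $J$, be self-adjoint operators with a common domain
$D$, and suppose that $h(s)x$ is of class $C^1$ for every $x\in D$.
Then for any $s_0\in J$ and $y_0\in D$ the problem $iy'=h(s)y$,
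$y(s_0)=y_0$, has a solution $y\in C^1(J,\HH)$ with values in $D$. We
apply it in the frame of the eigenvectors, which is also used in
\cite{AHS}. The point is that in this frame the coupling is
differentiable on either side of $s=0$.

\begin{prop}
  For all $s,s_0\in\R$ the operator $U_\tau(s,s_0)$ maps
  $\Dom H(\zeta(s_0))$ onto $\Dom H(\zeta(s))$. If
  $\psi_0\in\Dom H(\zeta(s_0))$ then $\psi(s)=U_\tau(s,s_0)\psi_0$
  belongs to $C^1(\R,\HH)$ and satisfies (\ref{eq:Schr}) for every
  $s$.
\end{prop}

\begin{proof}
  Define $N$ on $D=\Dom H(0)$ by $Ne_n=2B\tau n\,e_n$. Then
  $\Dom H(\zeta(s))=U_{AD}(s)D$ and
  \begin{equation}
    \label{eq:HN}
    \tau H(\zeta(s))U_{AD}(s)
    =U_{AD}(s)\big(N+\tau\lambda_0(\zeta(s))\big).
  \end{equation}
  Let $J$ be one of the half-lines $[0,\infty[$, $]-\infty,0]$, chosen
  to contain $s_0$, with $Q_\tau(0)$ understood as the limit from $J$.
  Put $R(s)=e^{-isN}Q_\tau(s)e^{isN}$. Its matrix is (\ref{eq:Qmn})
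  without the exponential factor. By (\ref{eq:prod}),
  \[
  |\dot G_{mn}|\leq\frac12\sum_{k=m+1}^n\frac1k
  \leq\frac{1+\ln(n-m)}2\qquad(m<n).
  \]
  So on each compact part of $J$ we have
  $|\dot R_{mn}|\leq\mathrm{const}\cdot d_{m-n}$, where $d_0=0$ and
  $d_k=(1+\ln|k|)/|k|$ for $k\neq0$. The sequence $d$ is in
  $l^2(\Z)$, and the coordinates of any $x\in D$ are summable. Hence
  the convolution $\sum_nd_{m-n}|x_n|$ is square summable in $m$, and
  dominated convergence shows that $R(s)x$ is of class $C^1$ on $J$.

  Kato's theorem therefore applies to $h(s)=N-R(s)$. Let $y$ be the
  solution with $y_0=e^{-is_0N}U_{AD}(s_0)^{-1}\psi_0$. The function
  $z(s)=e^{isN}y(s)$ takes values in $D$ and satisfies
  $z'=iQ_\tau z$. Thus $C^{-1}z$ is constant, which means that
  $\psi(s)=U_{AD}(s)z(s)\in\Dom H(\zeta(s))$.

  By (\ref{eq:HN}), the integrated form of (\ref{eq:UAD}) extends from
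  combinations of the $e_n$ to their closure $D$ in the graph norm of
  $N$. Hence (\ref{eq:UAD}) holds on $D$, and the product rule gives
  \[
  i\psi'=\tau H(\zeta)\psi+U_{AD}Q_\tau z+iU_{AD}z'
  =\tau H(\zeta)\psi\quad\text{on }J.
  \]
  The right hand side is continuous by (\ref{eq:HN}), because
  $Ny=iy'+Ry$ is. In particular $\psi(0)\in\Dom H(0)$, so the argument
  can be repeated on the other half-line, starting at $0$. Both
  one-sided derivatives of $\psi$ at $0$ equal $-i\tau H(0)\psi(0)$.
  Surjectivity follows by exchanging $s$ and $s_0$.
\end{proof}

\end{document}
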